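\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bo}{\partial}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\so}{\widetilde O}
\newcommand{\rk}{\operatorname{rank}}

\title{Morse decompositions of filtered chain complexes without elimination\\[4pt]
\large D\'ecompositions de Morse des complexes filtr\'es sans \'elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A filtered chain complex over a field splits into critical elements and
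atoms, and the barcode records this splitting. For a sparse complex with $n$
generators over a finite field, we find the critical elements, the upper and
lower ends of the atoms, and the Betti numbers of all stages of the filtration
in $\so(n^{7/3})$ operations and $\so(n)$ memory. At the cost of a further
factor $O(\varepsilon^{-1}\log W)$ in time, where the filtration values are
integers between $0$ and $W$, we find the length of every bar within a factor
$1+\varepsilon$. The algorithm is randomized and uses no fast matrix
multiplication.

\medskip\noindent{\bf R\'esum\'e.}
Pour un complexe filtr\'e creux \`a $n$ g\'en\'erateurs sur un corps fini, nous
calculons les \'el\'ements critiques et les nombres de Betti de toutes les
\'etapes de la filtration en $\so(n^{7/3})$ op\'erations, avec une m\'emoire
$\so(n)$. La m\^eme m\'ethode donne la longueur de chaque barre \`a un facteur
$1+\varepsilon$ pr\`es.
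\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Soit $C_*$ un complexe de cha\^{\i}nes sur un corps fini, muni d'une base
$e_1,\dots,e_n$ dont les $j$ premiers \'el\'ements engendrent, pour tout $j$,
un sous-complexe $C^j$. On note $m$ la taille de la matrice creuse de $\bo$, et
$d(j)$ le plus petit entier $i\geq0$ tel que $\bo e_j\in C^i+\bo C^{j-1}$. Les
couples $(d(j),j)$ avec $d(j)>0$ sont les barres finies.

\medskip\noindent{\bf Th\'eor\`eme.} {\it Pour toute fonction croissante
$\varphi$, l'ensemble $\{j\mid d(j)>\varphi(j)\}$ se calcule, avec grande
probabilit\'e, en $\so(mn^{4/3})$ op\'erations et avec une m\'emoire
$\so(n)$.}

\medskip
La d\'emonstration raffine un drapeau de sous-espaces. Une seule matrice
inversible, donn\'ee implicitement, fournit des coordonn\'ees sur tous les
quotients du drapeau, que l'on traite ainsi simultan\'ement.

\section{Filtered chain complexes and implicit linear algebra.}

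Kozlov \cite{Ko} showed that an acyclic matching splits a free chain complex
into its Morse complex and a sum of atoms, that is, of complexes with two
generators, one the boundary of the other. Over a field the reduction can be
continued until no differential remains on the critical elements, and this can
be done compatibly with a filtration \cite{Ba,ELZ}. The result is the barcode.
The basis changes, however, destroy sparsity. For a sparse complex with $n$
generators they take, in the worst case, cubic time and quadratic memory.

Fast matrix multiplication lowers the time to $n^{\omega+o(1)}$, see
\cite{MMS}, but works with dense matrices. The best bound known to us that
holds over every field is $\omega<2.3711$, see \cite{O1}; in characteristic
zero one has $\omega\leq9/4$, see \cite{O2}. The Betti numbers of a single
complex are cheaper. They amount to the rank of a sparse matrix \cite{EP},
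which Wiedemann's method finds in nearly quadratic time and nearly linear
memory \cite{Wi,KS}. Chen and Kerber \cite{CK} compute barcodes by such rank
computations, see also \cite{CaK}. They use logarithmically many for each bar,
so their algorithm with nearly linear memory is cubic in the worst case.

In this paper we show that $O(n^{1/3})$ computations of Wiedemann's type give
all the Betti numbers of a filtration. More generally, they tell which bars lie
on either side of any monotone curve. This determines the barcode up to a small
relative error in the lengths. The exponent $7/3$ is smaller than the above
bound on $\omega$ for arbitrary fields. In characteristic zero the gain is in
memory, and in doing without fast matrix multiplication. We do not obtain the
exact barcode of an arbitrary filtration in this time, nor do we reach
quadratic time.

Let $\F$ be a finite field, and let $C_*$ be a chain complex over $\F$ with a
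homogeneous basis $e_1,\dots,e_n$. We call $C_*$ {\it filtered} if the span
$C^j$ of $e_1,\dots,e_j$ is a subcomplex for every $j$. The {\it leading index}
of a nonzero chain is the largest $j$ such that $e_j$ occurs in it. We let $m$
denote $n$ plus the number of nonzero entries of the matrix of $\bo$.

\begin{definition}
For $1\leq j\leq n$, let $d(j)$ be the least $i\geq0$ such that
$\bo e_j\in C^i+\bo C^{j-1}$. We set $\cu=\{j\mid d(j)>0\}$ and $\cd=d(\cu)$.
The remaining indices are called {\bf critical}, and form the set $\cc$. The
pairs $(d(j),j)$, for $j\in\cu$, are the {\bf finite bars}, and the pairs
$(i,\infty)$, for $i\in\cc$, are the {\bf infinite bars}.
\end{definition}

The following well-known fact, see \cite{Ba}, identifies these with the usual
bars. We include the proof to fix the conventions.

\begin{proposition}\label{prop:dec}
The map $d$ is injective on $\cu$. The set $\cd$ consists of the leading
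indices of the nonzero boundaries, and is disjoint from $\cu$. There is a
homogeneous basis $e'_1,\dots,e'_n$, where $e'_j$ has leading index $j$, such
that $\bo e'_j=e'_{d(j)}$ for $j\in\cu$, and $\bo e'_j=0$ otherwise.
\end{proposition}

\begin{proof}
For each $j$ choose a homogeneous $x_j\in e_j+C^{j-1}$ with
$\bo x_j\in C^{d(j)}$. For $j\in\cu$ the leading index of $\bo x_j$ is $d(j)$,
and otherwise $\bo x_j=0$. If $d(j')=d(j)>0$ with $j'<j$, then subtracting a
multiple of $x_{j'}$ from $x_j$ contradicts the minimality of $d(j)$. Hence the
chains $\bo x_j$, $j\in\cu$, have distinct leading indices. They span
$\bo C_*$, which gives the description of $\cd$. If $i\in\cd$, then some cycle
has leading index $i$, so $d(i)=0$. Finally, put $e'_{d(j)}=\bo x_j$ for
$j\in\cu$, and $e'_j=x_j$ for $j\in\cu\cup\cc$.
\end{proof}

Thus $C_*$ is the direct sum of $|\cu|$ atoms and a complex with zero
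differential indexed by $\cc$, and
\begin{equation}\label{eq:betti}
\dim H_p(C^j)=|\{i\leq j\mid i\notin\cu,\ \dim e_i=p\}|
-|\{i\leq j\mid i\in\cu,\ \dim e_i=p+1\}|.
\end{equation}

We count operations on field elements and on indices, and measure memory in the
same units; the input is read-only. The notation $\so$ hides powers of
$\log n$. {\it With high probability} means with probability at least
$1-n^{-c}$, for any constant $c$ fixed in advance. We compute in an extension
$\K$ of $\F$ of degree $O(\log n)$, whose size exceeds a sufficiently large
power of $n$. This changes no rank, and multiplies the costs by $\so(1)$. All
random elements are independent and uniform in $\K$. We use throughout that a
nonzero polynomial of degree $\delta$, with coefficients in any extension of
$\K$, vanishes at a random point with probability at most $\delta/|\K|$.

Fix distinct elements $\xi_1,\dots,\xi_{4n}\in\K$.

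\begin{definition}
A $p\times q$ {\bf mixer}, for $p\leq4n$, is a matrix
$(g_\alpha\xi_\alpha^{\,\beta})_{1\leq\alpha\leq p,\ 0\leq\beta<q}$, where
$g_1,\dots,g_p$ are random.
\end{definition}

A mixer is stored as $p$ field elements. Multiplying a vector by it, or by its
transpose, takes $\so(p+q)$ operations and memory, by fast multipoint
evaluation and its transpose \cite{BLS}.

\begin{lemma}\label{lem:mix}
Let $Y$ be a matrix with $p$ columns, and let $G$ be a $p\times q$ mixer. Then
$\rk YG=\min(q,\rk Y)$, except with probability at most $q/|\K|$.
\end{lemma}

\begin{proof}
Put $s=\min(q,\rk Y)$, and choose a set $R$ of $s$ independent rows of $Y$. By
the Cauchy--Binet formula, the minor of $YG$ on these rows and the first $s$
columns is
\[
\sum_{|S|=s}\det Y_{R,S}\cdot
\det(\xi_\alpha^{\,\beta})_{\alpha\in S,\ \beta<s}\cdot\prod_{\alpha\in S}g_\alpha .
\]
The monomials are distinct, the Vandermonde determinants are nonzero, and some
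$\det Y_{R,S}$ is nonzero. So this is a nonzero polynomial of degree $s$.
\end{proof}

We call a matrix with $O(n)$ rows and columns {\it fast} if we can multiply a
vector by it, and by its transpose, in $\so(m)$ operations and $\so(n)$ memory.
The matrix of $\bo$ is fast. So are submatrices of fast matrices, and products
of a bounded number of them.

The first part of the next proposition is due to Wiedemann \cite{Wi} and to
Kaltofen and Saunders \cite{KS}. In the second part, the idea of reading
entries of an inverse from two Krylov sequences is known, see \cite{EGGSV,KaS}.
We arrange it so that the sequences need not be stored, using the standard
checkpointing device \cite{Gr}.

\begin{proposition}\label{prop:kry}
Let $B$ be a fast $n\times n$ matrix. Each of the following can be computed in
$\so(mn)$ operations and $\so(n)$ memory, with failure probability
$O(n^2/|\K|)$:
\begin{enumerate}
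\item[(1)] the rank of $B$;
\item[(2)] any $O(n)$ prescribed entries of $P^TB^{-1}Q$, provided that $B$ is
invertible and that $P$ and $Q$ are fast.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r=\rk B$. Take $n\times n$ mixers $G_1,G_2$, a random diagonal matrix
$D=\operatorname{diag}(\delta_1,\dots,\delta_n)$, and random vectors $u,v$. Put
$M_0=G_1^TBG_2$ and $M=M_0D$. The first $s$ columns of a mixer form a mixer.
Hence, applying Lemma~\ref{lem:mix} twice for each $s\leq r$, we may assume that
the leading principal minors of $M_0$ of orders $1,\dots,r$ are nonzero.

Regard the $\delta_i$ as indeterminates for a moment. For $s\leq r$, the leading
$s\times s$ block of $M$ has a nonzero determinant. Its characteristic
polynomial also has a nonzero discriminant. This follows by induction on $s$,
since at $\delta_s=0$ its eigenvalues are $0$ and those of the preceding block,
which are distinct and nonzero. As $\rk M\leq r$, the characteristic polynomial
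of $M$ has the form $z^{n-r}\psi(z)$. At $\delta_{r+1}=\dots=\delta_n=0$ the
polynomial $\psi$ becomes that of the leading $r\times r$ block. So the product
of $\psi(0)$ and the discriminant of $\psi$ is a nonzero polynomial in the
$\delta_i$, of degree at most $n^2$.

We may therefore assume that $M$ has $r$ simple nonzero eigenvalues. Its kernel
has dimension at least $n-r$, so $M$ is diagonalizable over the algebraic
closure. Write $M=\sum_\lambda\lambda E_\lambda$, where the $E_\lambda$ are the
spectral projections. Each $\gamma_\lambda=u^TE_\lambda v$ is a nonzero
bilinear form in $u,v$, so we may assume that all $\gamma_\lambda\neq0$.
Together, our assumptions fail with probability $O(n^2/|\K|)$.

The sequence $u^TM^iv=\sum_\lambda\gamma_\lambda\lambda^i$ has minimal
polynomial $\chi(z)=\prod_\lambda(z-\lambda)$. The Berlekamp--Massey algorithm
finds $\chi$ from the first $2n$ terms, and $r$ is the number of its nonzero
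roots. This proves (1).

Assume now that $r=n$. Then every $E_\lambda$ has rank one, so
$E_\lambda vu^TE_\lambda=\gamma_\lambda E_\lambda$. The polynomial
$h(z)=\sum_\lambda\gamma_\lambda\chi(z)/(z-\lambda)$ is the polynomial part of
$\chi(z)\sum_{i\geq0}(u^TM^iv)z^{-i-1}$, so we can compute it. Since
$\lambda h(\lambda)=\lambda\gamma_\lambda\chi'(\lambda)\neq0$ for all
$\lambda$, we can also compute the inverse $g$ of $zh(z)$ modulo $\chi$. Write
$\chi=\sum c_lz^l$, and put
\[
\chi_i(z)=\sum_{l>i}c_lz^{l-i-1},\qquad v_i=M^ig(M)v,\qquad
w_i=\chi_i(M^T)u,\qquad 0\leq i<n.
\]
We have $\sum_iz^i\chi_i(y)=(\chi(z)-\chi(y))/(z-y)$. At a pair of eigenvalues
$(\lambda,\mu)$ this is $0$ if $\lambda\neq\mu$, and $\chi'(\lambda)$ if
$\lambda=\mu$. Consequently,
\[
\sum_{i=0}^{n-1}v_iw_i^T
=\sum_\lambda g(\lambda)\chi'(\lambda)\gamma_\lambda E_\lambda
=\sum_\lambda\lambda^{-1}E_\lambda=M^{-1}.
\]
Since $B^{-1}=G_2DM^{-1}G_1^T$, we obtain
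\begin{equation}\label{eq:sum}
P^TB^{-1}Q=\sum_{i=0}^{n-1}\,(P^TG_2Dv_i)\,(Q^TG_1w_i)^T.
\end{equation}
Given $v_i$ and $w_i$, the contribution of the $i$th term to all the prescribed
entries is found in $\so(m)$ operations.

It remains to produce the pairs $(v_i,w_i)$. We do so in decreasing order of
$i$. We have $w_{n-1}=u$ and $w_{i-1}=M^Tw_i+c_iu$. The vector $v_0$ is found
by Horner's rule. To list $v_{s+l-1},\dots,v_s$ starting from $v_s$, compute
$v_{s+\lfloor l/2\rfloor}$ by repeated multiplication, list the upper half
recursively, and then the lower half. In total this takes $O(n\log n)$ products
with $M$, and keeps $O(\log n)$ vectors in memory. This proves (2).
\end{proof}

\section{The main theorem.}

The pairing $d$ is determined by the ranks of the lower left submatrices of
$\bo$, see \cite{CEM}. Along a monotone curve these ranks are given by the
dimensions of a single flag of subspaces, and we find those by repeatedly
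halving the steps of a coarser flag. Proposition~\ref{prop:kry}(2) supplies
$O(n)$ numbers at a time. Spent on one step of the flag, they reveal $\sqrt n$
new dimensions. Spread over $k$ steps, they reveal $\sqrt{n/k}$ dimensions in
each, hence $\sqrt{nk}$ in all. They can be spread in this way because the
inverse of one basis adapted to the flag gives coordinates on all its quotients
at once.

\begin{theorem}\label{thm:main}
Let $C_*$ be a filtered chain complex over a finite field, with $n$ and $m$ as
above, and let $\varphi:\{1,\dots,n\}\to\{0,\dots,n\}$ be nondecreasing. Then
the sets $\cu$, $\cd$, $\cc$, and
\[
\{j\mid d(j)>\varphi(j)\}
\]
can be computed, with high probability, in $\so(mn^{4/3})$ operations and
$\so(n)$ memory.
\end{theorem}

\begin{proof}
We merge the lists $e_1,\dots,e_n$ and $\bo e_1,\dots,\bo e_n$, keeping the
order within each, so that exactly $\varphi(j)$ members of the first list
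precede $\bo e_j$. This is possible since $\varphi$ is nondecreasing. We append
zero vectors until the length is a power of two, $N<4n$. These vectors are the
columns of a fast $n\times N$ matrix $A$ of rank $n$. Let $r(x)$ be the rank of
its first $x$ columns.

The columns preceding $\bo e_j$ span $C^{\varphi(j)}+\bo C^{j-1}$. Hence $r$
jumps at $\bo e_j$ if and only if $d(j)>\varphi(j)$. For $\varphi=0$ this gives
$\cu$. In that case the columns preceding $e_i$ span $C^{i-1}+\bo C_*$, so, by
Proposition~\ref{prop:dec}, $r$ fails to jump at $e_i$ if and only if
$i\in\cd$. It is therefore enough to compute the function $r$.

We proceed in stages, one for each $b=N,N/2,\dots,2$. At the start of a stage
$r$ is known at all multiples of $b$, and at its end at all multiples of $b/2$.
Initially we know that $r(0)=0$ and $r(N)=n$.

Fix a stage, and put $k=N/b$. Let $A_i$, for $1\leq i\leq k$, be the $i$th block
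of $b$ consecutive columns of $A$, and let $L_i$ be the left half of $A_i$. We
write $\langle\,\cdot\,\rangle$ for the column span, and set
$V_i=\langle A_1,\dots,A_i\rangle$, with $V_0=0$. We know the numbers
$\rho_i=\dim V_i/V_{i-1}$, whose sum is $n$. We have to find the numbers
\[
\lambda_i=\dim\,(V_{i-1}+\langle L_i\rangle)/V_{i-1}\leq\min(\rho_i,b/2).
\]

\noindent{\it Case 1: $k\leq\sqrt b$.} We find each of the $k$ missing values
of $r$ separately. To do so, multiply the corresponding initial part of $A$ by
a mixer with $n$ columns. By Lemma~\ref{lem:mix} this gives a fast square matrix
of the same rank, to which we apply Proposition~\ref{prop:kry}(1).

\smallskip
\noindent{\it Case 2: $k>\sqrt b$.} Put $t=\lceil\sqrt b\,\rceil$. We work in
rounds, and maintain integers $a_1,\dots,a_k$, initially zero. We shall prove by
induction the following statement:

\smallskip
\noindent$(*)$ after $s$ rounds, $a_i=\min(st,\lambda_i)$ for all $i$.

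\smallskip
\noindent{\it Description of a round.} For each $i$ choose new mixers
$G_i,H_i,P_i,Q_i$, of sizes $(b/2)\times a_i$, $b\times(\rho_i-a_i)$,
$(\rho_i-a_i)\times t$, and $(b/2)\times t$, respectively. Empty matrices are
allowed. Put
\[
B'_i=L_iG_i,\qquad B''_i=A_iH_i,\qquad
B=(B'_1\ B''_1\ \cdots\ B'_k\ B''_k).
\]
Thus $B$ is an $n\times n$ matrix. Let $\Pi_i$ be the projection of $\K^n$ onto
the $\rho_i-a_i$ coordinates that number the columns of $B''_i$. Compute the
$t\times t$ matrices
\[
Z_i=P_i^T\,\Pi_iB^{-1}L_i\,Q_i,\qquad 1\leq i\leq k,
\]
and replace each $a_i$ by $a_i+\rk Z_i$.

\smallskip
We assume that no application of Lemma~\ref{lem:mix} or of
Proposition~\ref{prop:kry} fails, and bound the probability of a failure at the
end.

First, we show that $B$ is invertible. Modulo $V_{i-1}$, the matrix $L_i$ has
rank $\lambda_i$, and $\lambda_i\geq a_i$ by $(*)$. By Lemma~\ref{lem:mix} the
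$a_i$ columns of $B'_i$ are independent modulo $V_{i-1}$. Hence
\[
X_i=V_i/(V_{i-1}+\langle B'_i\rangle)
\]
has dimension $\rho_i-a_i$. The columns of $A_i$ span $X_i$, so, by the same
lemma, the columns of $B''_i$ give a basis of $X_i$. It follows by induction on
$i$ that the columns of $B'_1,B''_1,\dots,B'_i,B''_i$ form a basis of $V_i$.
Finally, $V_k=\K^n$.

Next, we find the rank of $Z_i$. A vector $x\in V_i$ is a combination of the
basis of $V_i$ just described, and $B^{-1}x$ lists the coefficients. Therefore
$\Pi_iB^{-1}x$ lists the coordinates of the class of $x$ in $X_i$. This applies
to the columns of $L_i$. Since $\langle B'_i\rangle\subseteq\langle L_i\rangle$,
their classes span a subspace of $X_i$ of dimension $\lambda_i-a_i$. Thus
$\rk(\Pi_iB^{-1}L_i)=\lambda_i-a_i$, and two applications of
Lemma~\ref{lem:mix} give
\[
\rk Z_i=\min(t,\lambda_i-a_i).
\]
This proves $(*)$. In particular, after $\lceil b/2t\rceil=O(\sqrt b)$ rounds we
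have $a_i=\lambda_i$ for all $i$.

We now bound the cost of a round. The matrix $B$ is the product of $A$ and the
block diagonal matrix with blocks $(G_i\ H_i)$. Multiplication by the latter, or
by its transpose, costs $\so(kb)=\so(n)$, so $B$ is fast. For the same reason,
the $n\times kt$ matrices
\[
P=(\Pi_1^TP_1\ \cdots\ \Pi_k^TP_k),\qquad Q=(L_1Q_1\ \cdots\ L_kQ_k)
\]
are fast. The matrices $Z_i$ are the diagonal blocks of $P^TB^{-1}Q$, and
together they have $kt^2\leq4N$ entries. Hence one application of
Proposition~\ref{prop:kry}(2) computes all of them. Their ranks take another
$O(kt^3)=O(n^{3/2})$ operations. So a round costs $\so(mn)$ operations and
$\so(n)$ memory, and only the integers $a_i$ are kept for the next one.

To summarize, a stage applies Proposition~\ref{prop:kry}
$O(\min(N/b,\sqrt b))$ times. Summing the two geometric progressions, for
$b\geq N^{2/3}$ and for $b<N^{2/3}$, we get $O(n^{1/3})$ applications in all.
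The total cost is $\so(mn^{4/3})$.

Finally, Lemma~\ref{lem:mix} and Proposition~\ref{prop:kry} are always applied
with new random choices, to matrices that do not depend on those choices. Given
that no failure has occurred so far, a round, or a rank computation in Case~1,
fails with probability $O(n^2/|\K|)$. The total probability of a failure is
$O(n^3/|\K|)$.
\end{proof}

\begin{corollary}\label{cor}
Put $T=mn^{4/3}$. With high probability, and in $\so(n)$ memory, one can
compute the following.
\begin{enumerate}
\item[(1)] All infinite bars, and the changes of the Betti numbers at every step
of the filtration, in $\so(T)$ operations.
\item[(2)] Let $0\leq f(1)\leq\dots\leq f(n)\leq W$ be integer filtration
values, let $W\geq2$, and let $0<\varepsilon\leq1$. For every $j\in\cu$, a
number $\ell_j$ such that
\[
\ell_j\leq f(j)-f(d(j))\leq(1+\varepsilon)\ell_j,
\]
in $\so(T\varepsilon^{-1}\log W)$ operations altogether.
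\item[(3)] The exact barcode, in $\so((w+1)T)$ operations, where $w$ is the
largest number of pairwise nested finite bars.
\end{enumerate}
In (2), the notation $\so$ also hides powers of the logarithm of
$\varepsilon^{-1}\log W$.
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:main} and \eqref{eq:betti}.

For (2), given $\gamma\geq1$, let $\varphi_\gamma(j)$ be the number of indices
$i$ with $f(i)\leq f(j)-\gamma$. This function is nondecreasing. For $j\in\cu$,
we have $f(j)-f(d(j))\geq\gamma$ if and only if $d(j)\leq\varphi_\gamma(j)$. We
apply the theorem for all the thresholds $\gamma_0=1$,
$\gamma_{s+1}=\lfloor(1+\varepsilon)\gamma_s\rfloor+1$ that do not exceed $W$.
There are $O(\varepsilon^{-1}\log W)$ of them, and we take $\K$ large enough for
all the runs to succeed with high probability. Let $\ell_j$ be the largest
threshold not exceeding the length of the bar, or $0$ if there is none. The
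inequalities follow since the lengths are integers.

For (3), we find the binary digits of all $d(j)$, $j\in\cu$, starting with the
highest. Assume that the numbers $q_j=\lfloor d(j)/2^{h+1}\rfloor$ are known. A
strictly decreasing subsequence of $(q_j)_{j\in\cu}$ gives pairwise nested bars,
so it has length at most $w$. Classify the indices $j$ by the length of the
longest such subsequence ending at $j$. There are at most $w$ classes, and $q_j$
is nondecreasing on each. On a given class put
$\varphi(j)=\min(n,\,2^{h+1}q_j+2^h-1)$, and extend $\varphi$ to a nondecreasing
function. For $j$ in this class, the next digit of $d(j)$ is $1$ if and only if
$d(j)>\varphi(j)$. So each digit takes at most $w$ applications of the theorem.
\end{proof}

For a simplicial complex with $n$ faces we have $m=O(n\log n)$, so
$T=\so(n^{7/3})$. Rational coefficients reduce to the finite case. The barcode
is determined by $O(n^2)$ ranks, each witnessed by a nonzero minor with
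$O(n\log n)$ bits. Only $O(n^3\log n)$ primes divide one of these minors, so we
may compute modulo a random prime with $O(\log n)$ bits.

\begin{remark}
The proof uses $\bo$ only through its products with vectors, so it can be
combined with an acyclic matching without forming the Morse complex. Suppose
that the matching pairs only generators with equal filtration values, and leaves
$n_0$ of them critical. Then the Morse complex has the same bars of positive
length \cite{MN}. Write $U$, $D$, $C$ for the upper, lower and critical
generators of the matching. The sum over alternating paths in \cite{Ko} reads
\[
\bo^{\mathcal M}=\bo_{CC}-\bo_{CU}\,\bo_{DU}^{-1}\,\bo_{DC}.
\]
By acyclicity, $\bo_{DU}$ is triangular in a suitable order. Hence
$\bo^{\mathcal M}$ and its transpose can be applied in $O(m)$ operations,
however dense they are. For the Morse complex, Corollary~\ref{cor} therefore
holds with $T=mn_0^{4/3}$.
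\end{remark}

\end{document}
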